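# Recognizing convex covers of unit arcs is coNP-hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is coNP-hard to decide whether a convex polygon contains a congruent copy of every arc of unit length. Equivalently, Bellman's lost-in-a-forest problem of 1956 is NP-hard for convex polygons. Both statements hold in the strong sense, and both hold whether or not arcs may be reflected. The length of a shortest escape path can be approximated within any fixed ratio greater than one in polynomial time, but there is no fully polynomial approximation scheme unless P = NP.

## 1. Introduction

In 1966 L. Moser asked for a region of least area that contains a copy of every plane arc of unit length (see [12]). Such a region is called a *cover*. Ten years earlier, R. Bellman [1] had asked for the shortest path that is certain to lead a hiker out of a forest of known shape. Every upper bound in Moser's problem, and every solved case of Bellman's problem for a convex forest, rests on a proof that some particular set is a cover.

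A *copy* of an arc can mean its image under any isometry, as is usual for Moser's problem, or under a rotation and a translation, as is natural for Bellman's. We call these the *congruent* and the *direct* problem, and we treat both. For a convex body $K$ put
$$\ell(K)=\inf\{|\gamma| : K\text{ contains no copy of the arc }\gamma\},$$
where $|\gamma|$ denotes length. By scaling, the infimum is unchanged if $K$ is replaced by its interior, so $\ell(K)$ is Bellman's escape length. By compactness, $K$ is a cover if and only if $\ell(K)\ge1$.

Covers have been established one shape at a time. The classical cases are surveyed in [7]. Later ones include the Besicovitch triangles [4], Wetzel's sector [14], his $30^\circ$–$60^\circ$–$90^\circ$ triangle [16] and the golden gnomon [15]. The best bounds for the least area of a convex cover, $0.239$ and $0.24633\ldots$, are due to Keller [11] and use computer certificates.

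A general test has been sought for fifty years. Gerriets and Poole [8] conjectured that for convex sets it suffices to check arcs with three segments. Panraksa, Wetzel and Wichiramala [13] showed that no fixed number of segments suffices. Gibbs [9] proposed looking for a practical algorithm for convex polygons. Recently Deng [5] gave a convergent discretization, and Canel [3] proved that $\ell(K)$ is computable. Canel's search is exponential, and he raised the possibility of doing better in the convex case.

We show that no efficient general test exists unless P = NP. This does not change the bounds on Moser's constant, and it says nothing about polygons with a fixed number of sides.

Given a graph, we perturb a circular sector so that every short arc which does not fit must imitate one particular zigzag. This zigzag contains two tiny circular pieces. To avoid fitting, the arc must add bumps to these pieces, and the bumps must form a vertex cover of the graph. The use of zigzags goes back to Besicovitch [2]. Our length estimate is a support calibration in the sense of Temerev and Doria [15], here derived from Cauchy's perimeter formula.

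## 2. Preliminaries

We need one covering theorem. Since a sector is symmetric, it applies to both problems.

**Lemma 1** (Panraksa and Wichiramala [14])**.** *A circular sector of angle $30^\circ$ and radius $1$ is a cover.*

Write $e(\psi)=(\cos\psi,\sin\psi)$ and $\nu(\varphi)=(-\sin\varphi,-\cos\varphi)$. Fix a small rational $\theta>0$, and then a rational $\eta>0$ that is small in terms of $\theta$. Put
$$\kappa=\eta^2,\quad \sigma=\eta\theta^2,\quad \rho=\eta\theta^{3/2},\quad R=\eta\theta,\quad u=\eta^{1/4},$$
so that
$$\kappa\ll\theta\rho\ll\sigma\ll\rho\ll R\ll\eta\ll\sqrt\sigma\ll u\ll\theta^2 .$$
Constants in $O(\cdot)$ are absolute. The graph will have $n$ vertices, with $n$ large, and $o(\cdot)$ refers to $n\to\infty$ with $\theta,\eta$ fixed.

### The zigzag

Let $J=[3\theta-\kappa,3\theta+\kappa]$. Let $\varphi_-$ and $\varphi_+$ be the midpoints of $[0,3\theta-\kappa]$ and $[3\theta+\kappa,6\theta]$. Take a circle with center $Q$ and radius $R$, and let $L(\varphi)$ be its tangent with outer normal $\nu(\varphi)$. Put
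$$C_+=L(\varphi_+)\cap L(3\theta+\kappa),\qquad C_-=L(3\theta-\kappa)\cap L(\varphi_-),\qquad A=C_+-\eta\, e(-6\theta),$$
and take $A$ as the origin.

The first half of the arc $\Gamma$ goes straight from $A$ to $C_+$, along $L(3\theta+\kappa)$ to the circle, around the circle through the angle $2\kappa$, and along $L(3\theta-\kappa)$ to $C_-$. It then runs horizontally to the right. The second half is the image of the first under a half-turn about its last point. We choose the horizontal length so that $\Gamma$ ends at a point $B=v$ with $|v|=1$.

Direct computation gives $v=e(0)+O(\eta\theta)$ and
$$Q=\eta\bigl(1+O(\theta^2),\,-5\theta+O(\theta^3)\bigr),\qquad |\Gamma|=1+(36+O(\theta))\sigma. \tag{1}$$
The support function of the circle is
$$h_0(\varphi)=Q\cdot\nu(\varphi)+R=\eta(6\theta-\varphi)+O(\eta\theta^3)\qquad(0\le\varphi\le6\theta),$$
and its first two derivatives are $O(\eta)$. For each $\varphi\in[\varphi_-,\varphi_+]$, some point of $\Gamma$ within $2\eta$ of $A$ lies on or beyond $L(\varphi)$.

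### Nearly straight arcs

Call an arc $\gamma$ *nearly straight* if it runs from $0$ to $dv$, where $d$ and $|\gamma|$ are both $1+O(\sigma)$. Let $(x,y)$ be coordinates along and across $v$. Every $X=(x,y)$ on $\gamma$ satisfies $|X|-x\le|\gamma|-d=O(\sigma)$. This has three consequences.

- We have $|y|=O(\sqrt\sigma)$.
- If $X$ makes an angle of at least $10^\circ$ with $v$, then $|X|=O(\sigma)$.
- If $X\cdot\nu(\varphi)\ge0$ for some $\varphi\in[\theta,6\theta]$, then $|X|=O(\eta)$.

Define
$$h_\gamma(\varphi)=\max_{X\in\gamma}X\cdot\nu(\varphi),\qquad b_\gamma(\alpha)=\max_{X\in\gamma}\,(|y|\cot\alpha-x).$$
Both are nonnegative, and $\gamma$ lies in the cone of half-angle $\alpha$ about $v$ with apex $-b_\gamma(\alpha)v$. The Cauchy–Schwarz inequality gives
$$|X|-x\ \ge\ 2\sin^2\alpha\,(|y|\cot\alpha-x). \tag{2}$$
We use only $\alpha=20^\circ$ and $\alpha=50^\circ$, so $b_\gamma(\alpha)=O(\sigma)$.

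Let $\gamma^*$ be the image of $\gamma$ under the half-turn that exchanges its ends, traversed from $0$. Let $\mu$ be Lebesgue measure on $J$ together with an atom of mass $2\sin\varphi_-$ at each of $\varphi_-$ and $\varphi_+$. Its total mass is at most $6\theta$. We postpone the proof of the following estimate until after the main theorem.

**Lemma 2.** *If $\gamma$ is nearly straight, then*
$$|\gamma|-|\Gamma|\ \ge\ (d-1)\,v\cdot e(0)+\sum_{c\in\{\gamma,\gamma^*\}}\Bigl(G_c+\int (h_c-h_0)\,d\mu\Bigr),$$
*where $G_c\ge1.1\,b_c(50^\circ)$ and $G_c\ge b_c(20^\circ)/5$.*

### The convex set of a graph

Take a graph with vertices $1,\dots,n$ and edges $E_1,\dots,E_m$, where $m\ge1$. Put
$$\beta=n^{-8},\quad a=\beta/4,\quad \delta=a^{5/2},\quad \Delta=2R(\tan a-a),\quad k_p=p+2mp^2,\quad t_p=nk_p\beta .$$
Then $\beta\le t_p\le1/n$ and
$$n\Delta=o(\delta),\qquad \delta=o(a^2n^{-2}). \tag{3}$$
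As in the Erdős–Turán construction [6], a nonzero difference $k_p-k_q=(p-q)(1+2m(p+q))$ determines $p$ and $q$. Indeed, its residue modulo $2m$ gives $p-q$, and division then gives $p+q$.

Let $g$ be the direct motion with $gB=0$ and $gA=e(55^\circ)$. Let $g_t$ be $g$ followed by the rotation through $t$ about $gQ$. Motions act on direction vectors by their linear parts, so $g_t\nu(\varphi)=g\nu(\varphi-t)$. Put
$$A_p=g_{t_p}(A-\delta v),\quad B_p=g_{t_p}(B+\delta v),\quad Z=g_\kappa B,$$
$$U_+=u\,e(80^\circ),\quad U_-=Z+u\,e(-30^\circ),\quad F=(1+\rho)e(0).$$
The points $Z$ and $B_p$ lie in direction $-35^\circ+O(\eta)$ from the origin. The *teeth* are the half-planes
$$(X-gQ)\cdot g\nu(3\theta+i\beta-t_p)\le R\sec a\qquad(1\le p\le m,\ i\in E_p).$$

The teeth encode the graph. The shape of the zigzag is enforced by gauges. A *gauge* consists of a handedness, an interval $I$, a segment called its *wall*, and a line called its *floor*. For $\varphi\in I$, let $\Gamma_\varphi$ be the copy of $\Gamma$ with that handedness that takes $A$ to the wall and $L(\varphi)$ to the floor, with the circle always on the same side. Denote its ends by $A(\varphi)$ and $B(\varphi)$. The *track* of the gauge is $\{B(\varphi):\varphi\in I\}$.

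We use gauge 0 in the direct problem, and gauges 1, 2 and 3 in the congruent problem.

| Gauge | Handedness | $I$ | Wall | Floor fixed by |
|---|---|---|---|---|
| 0 | direct | $[\varphi_-,\varphi_+]$ | $[0,U_+]$ | horizontal at height $-\rho$, circle above |
| 1 | direct | $\{\varphi_-\}$ | $[0,U_+]$ | $B(\varphi_-)=F$ |
| 2 | mirror | $\{\varphi_+\}$ | $[F,e(10^\circ)]$ | $B(\varphi_+)=0$ |
| 3 | mirror | $J$ | $[Z,U_-]$ | $B(3\theta)=(1+\theta\rho)e(55^\circ)+\rho\,e(145^\circ)$ |

In the last three rows, $A(\varphi)$ is taken near the first endpoint of the wall. The prescribed copy then determines the floor.

Each wall, directed from its first endpoint, makes an angle of $80^\circ+O(\theta)$ or $85^\circ+O(\theta)$ with $B(\varphi)-A(\varphi)$. The distance of $A(\varphi)$ from that endpoint lies in $[\rho,\eta]$ for gauge 0, in $[\rho,12\rho]$ for gauges 1 and 2, and in $[\theta\rho,\rho]$ for gauge 3.

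Let $S$ be the unit sector at the origin between the directions $10^\circ$ and $45^\circ$. With $B(\varphi_-)$ taken from gauge 0 or 1, put
$$W_1=B(\varphi_-)+u\,e(225^\circ),\qquad W_2=e(55^\circ)+u\,e(190^\circ).$$
Let $K'$ be the convex hull of $S$, the tracks, and the points $Z,U_\pm,W_1,W_2,A_p,B_p$. Let $K$ be the part of $K'$ that lies in all the teeth and on the circle's side of each floor.

**Lemma 3.**

1) *$K'$ lies within $O(u)$ of the unit sector between $0^\circ$ and $55^\circ$. It lies in the angle at the origin between $-35^\circ-O(\eta)$ and $80^\circ$. Each wall lies on its boundary.*

2) *If a unit vector $\xi$ is within angle $\theta/2$ of some $B(\varphi)-A(\varphi)$, then the maximum of $X\cdot\xi$ over $K'$ is attained on the track of that gauge.*

3) *Floors 0, 1 and 2 have outer normals in direction $-90^\circ+O(\theta)$. Floor 3 and the teeth have outer normals in direction $145^\circ+O(\theta)$. The origin is inside floor 0 by $\rho$, inside floors 1 and 3 by at least $2R$, and inside floor 2 and the teeth by at least $2\theta$. Hence $K$ contains $S$ and the sector of radius $\rho/2$ between $-30^\circ$ and $80^\circ$.*

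4) *Let $X,Y\in K'$, with $X$ within $O(\eta)$ of the origin and $Y$ within $O(\eta)$ of $e(55^\circ)$ or of the track of gauge 0 or 1. Then $K'$ contains every point within $O(\sqrt\sigma)$ of $[X,Y]$ that lies in both cones of half-angle $20^\circ$ about this segment with apexes $X$ and $Y$.*

*Proof.* Statements 1) and 2) need only be checked on the points that generate $K'$.

In 1), two walls need comment. The points $0$ and $B_p$ lie in direction $145^\circ+O(\eta)$ from $Z$, so they are on the same side of $ZU_-$ as $S$. The wall $[F,e(10^\circ)]$ has outer normal in direction $5^\circ+O(\rho)$, so $S$ and $W_1$ lie behind it.

For gauge 2, statement 2) follows from 1). For the other gauges, the only close competitors are the points $A_p$, in gauge 3. There $\xi=e(55^\circ+\alpha)$ with $|\alpha|\le\theta/2+O(\rho)$, and
$$(B(3\theta)-A_p)\cdot\xi=\rho(\theta\cos\alpha+\sin\alpha)+o(1)>0 .$$

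Statement 3) follows because $L(\varphi)$ is at distance $h_0(\varphi)$ from $A$.

For 4), use $e(27^\circ)$ on one side of $[X,Y]$. On the other side use $U_-,W_1$ or $U_+,W_2$. Seen from the appropriate end, each of these points makes an angle greater than $24^\circ$ with the segment. Each is at distance at least $u/3\gg\sqrt\sigma$ from its line. ∎

## 3. The main result

**Theorem 4.** *In both the congruent and the direct problem, deciding whether a convex polygon with rational vertices is a cover is strongly coNP-hard. Computing $\ell(P)$ for a convex polygon $P$ is strongly NP-hard, and admits no fully polynomial approximation scheme unless* P = NP.

*Proof.* Let $\tau$ be the least size of a vertex cover of the graph. We show that
$$|\Gamma|+2\Delta\tau\ \le\ \ell(K)\ \le\ |\Gamma|+2\Delta(\tau+o(1)). \tag{4}$$

### The upper bound

Put $a'=a(1+n^{-2})$ and fix a vertex cover of size $\tau$. For each of its vertices $i$, consider the circular piece of $\Gamma$ whose normals $\nu(\varphi)$ satisfy $|\varphi-3\theta-i\beta|\le a'$. Replace it by the two tangent segments that meet at
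$$T_i=Q+R\sec a'\,\nu(3\theta+i\beta).$$
Do the same in the second half. The resulting arc $\Gamma'$ is centrally symmetric, its convex hull contains $\Gamma$, and
$$|\Gamma'|=|\Gamma|+4\tau R(\tan a'-a')=|\Gamma|+2\Delta(\tau+o(1)).$$

Suppose that a copy of $\Gamma'$ lies in the interior of $K$. Let $\psi\in[-1^\circ,179^\circ)$ be the direction of the line through its ends. Put $\Psi=[\varphi_-,\varphi_+]$ in the direct problem and $\Psi=\{0\}$ in the congruent problem.

**Case 1.** *The direction $\psi$ is more than $\theta/3$ from $\Psi\cup\{55^\circ\}$.*

Suppose first that $\psi<55^\circ$. Then $X\cdot e(\psi)\ge0$ on $K'$ by Lemma 3(1). Also $X\cdot e(\psi)\le1$ on $K'$, because every generating point outside $S$ is within $O(u)$ of the origin or of some $e(\psi')$ with $\psi'\in\Psi\cup\{55^\circ\}$.

If $\psi>55^\circ$, the projection of $K'$ on $e(\psi)$ has length at most $\cos(\theta/3)+O(u)<1$. In neither case does the interior contain a unit segment of direction $\psi$.

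**Case 2.** *Either $\psi$ is within $\theta/3$ of $\Psi$, or the copy is a mirror copy and $\psi$ is within $\theta/3$ of $55^\circ$.*

There is a gauge with the same handedness and nearly the same direction. By central symmetry we may label the ends $A',B'$ of the copy to match it. The copy takes $\nu(\varphi)$ to the outer normal of the floor for some $\varphi$. Let $\varphi_0$ be the point of $I$ nearest to $\varphi$, and put $s=|\varphi-\varphi_0|\le\theta/2$.

The end $A'$ lies behind the wall, and its distance from the floor is at least $h_0(\varphi_0)-O(\eta s)$. Hence
$$A'=A(\varphi_0)+O(\eta s)+z,$$
where $z$ lies in the angle spanned by the wall and the floor. Every vector in this angle has nonnegative product with the vectors $\xi$ used below.

As $\varphi$ varies in $I$, the vector $B(\varphi)-A(\varphi)$ turns at unit speed, while the first two derivatives of $A(\varphi)$ are $O(\eta)$. So the track is a point or a convex arc, and it has an outer normal at $B(\varphi)$ within $O(\eta)$ of $B(\varphi)-A(\varphi)$.

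If $s=0$, let $\xi$ be this normal. Then $B'\cdot\xi\ge B(\varphi_0)\cdot\xi$. If $s>0$, let $\xi$ be $B(\varphi_0)-A(\varphi_0)$ turned through $\theta/2$ towards $B'-A'$. Then
$$B'\cdot\xi-B(\varphi_0)\cdot\xi\ \ge\ \cos(\theta/2-s)-\cos(\theta/2)-O(\eta s)\ \ge\ 0 .$$
In both cases $B(\varphi_0)$ maximizes $X\cdot\xi$ on the track, and hence on $K'$ by Lemma 3(2). So $B'$ is not an interior point.

**Case 3.** *The copy is direct and $\psi$ is within $\theta/3$ of $55^\circ$.*

Write the copy as $g_t\Gamma'+z$ with $|t|\le\theta/3$. Choose $p$ to minimize $s=|t-t_p|$, and choose $i\in E_p$ in the vertex cover. Let $\xi_A$ and $\xi_B$ be the unit vectors from $gQ$ towards $g_tA$ and $g_tB$. By (1), their directions are $55^\circ+t-5\theta+O(\theta^3)$ and $235^\circ+t+O(\eta)$. We claim that on $K'$
$$(X-gQ)\cdot\xi_A\le|A-Q|\cos s+\delta,\qquad (X-gQ)\cdot\xi_B\le|B-Q|+\delta. \tag{5}$$

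The first inequality holds at each $A_q$ by the choice of $p$. It holds on the track of gauge 3 because there $(X-gA)\cdot\xi_A\le-3\theta\rho$, while $\cos t=\cos s+o(1)$. At all other generating points its left side is negative.

The second inequality holds at $0$, $Z$ and each $B_q$, since these points are within $|B-Q|+\delta$ of $gQ$. Every other generating point is obtained from $0$ or $Z$ by adding a vector whose product with $\xi_B$ is negative. This proves (5).

Let $\omega=g\nu(3\theta+i\beta-t_p)$. Apply (5) to the two ends of the copy, and apply the tooth with normal $\omega$ to the image of $T_i$. This gives
$$z\cdot\xi_A\le\delta-|A-Q|(1-\cos s),\qquad z\cdot\xi_B\le\delta,\qquad z\cdot\omega\le R\sec a-R\sec a'\cos s .$$
The directions of the three vectors show that $\omega+\lambda_A\xi_A+\lambda_B\xi_B=0$, where $\lambda_A$ and $\lambda_B$ are both $(1+O(\theta))/(5\theta)$. Adding the inequalities with these weights, we get
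$$0\le-R(\sec a'-\sec a)-(1-\cos s)\bigl(\lambda_A|A-Q|-R\sec a'\bigr)+(\lambda_A+\lambda_B)\delta .$$
Here $\lambda_A|A-Q|>R\sec a'$ and $\sec a'-\sec a\ge a^2n^{-2}$. By (3), the right side is negative.

All three cases are impossible, so $\ell(K)\le|\Gamma'|$.

### The lower bound

Let $\gamma$ be an arc with no copy in $K$. Since $\tau\le n$, we may assume that
$$|\gamma|\le|\Gamma|+2n\Delta\le1+37\sigma. \tag{6}$$

**Step 1.** *The arc can be moved to be nearly straight.*

By Lemma 1, place $\gamma$ in a $30^\circ$ sector of radius $1+37\sigma$ with the same vertex and axis as $S$. Some point of $\gamma$ is at distance more than $1$ from the origin, since otherwise $\gamma\subset S$.

Some point is also within $O(\sigma)$ of the origin. Otherwise a translation by $40\sigma$ along the axis, towards the vertex, would put $\gamma$ in $S$. Here we use the margin of $2.5^\circ$ on each side and the inequality $40\cos15^\circ>37$.

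The parts of $\gamma$ before and after these two points have total length $O(\sigma)$. So the distance $d$ between the ends is $1+O(\sigma)$. From now on $\gamma$ runs from $0$ to $dv$.

**Step 2.** *The number $w=d+b_\gamma(50^\circ)+b_{\gamma^*}(50^\circ)-1$ is positive.*

Suppose not. Place the apex of the first $50^\circ$ cone at the origin, with $v$ along $e(25^\circ)$. The points of $\gamma$ outside the cone of half-angle $10^\circ$ about this axis are within $O(\sigma)$ of the origin. They lie in $K$ by Lemma 3(3).

The remaining points lie both in that $10^\circ$ cone and in the opposite $50^\circ$ cone, whose apex is at distance at most $1$ from the origin. They therefore lie in $S$. So $\gamma$ fits in $K$, a contradiction.

**Step 3.** *Placing the arc in a gauge.*

The *versions* of $\gamma$ are $\gamma$ and $\gamma^*$ and, in the congruent problem, their reflections $\bar\gamma$ and $\bar\gamma^*$ in the chord. The functions $h_c$ of the four versions measure how far $\gamma$ protrudes at each end, on each side of the chord. The *partner* of a version $c$ is $\bar c^{\,*}$. It corresponds to the same side and the other end.

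For $\varphi\in\{3\theta/2,9\theta/2\}$, say that $c$ *reaches* $\varphi$ if $h_c(\varphi)\ge0.99\,\eta(6\theta-\varphi)$. Call $c$ *flat* if it reaches neither angle. By sublinearity of support functions, a flat version satisfies $h_c\le0.995\,h_0$ at $\varphi_-$, $3\theta$ and $\varphi_+$.

Put
$$w'=\max\{0,\ d+b_\gamma(20^\circ)+b_{\gamma^*}(20^\circ)-1\}=O(\sigma).$$
Each version $c$ lies in two opposite cones of half-angle $20^\circ$ about its chord, with apexes $1+w'$ apart.

Take a gauge and $\varphi\in I$. Place $c$ with the handedness of the gauge, with its second apex at $B(\varphi)$ and its first apex on the wall near $A(\varphi)$. The first apex is displaced from $A(\varphi)$ by $O(w')$. So the wall is long enough in gauges 0, 1 and 2. It is long enough in gauge 3 if $w'=O(\kappa)$.

By Lemma 3(4), the placed arc lies in $K'$. It respects the floor of this gauge if $h_c(\varphi)\le h_0(\varphi)-Cw'$, for a suitable absolute constant $C$. It lies in a $20^\circ$ cone with apex near the origin, so by Lemma 3(3) it respects the floors and teeth on the opposite side of $K$.

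For gauge 0 no other constraint remains. For gauges 1, 2 and 3, the remaining constraints are floor 2, floor 1 and the teeth, respectively. Viewed as a placement of the partner of $c$, our motion is within $O(\rho)$ of the motion of gauge 2, the motion of gauge 1, or $g$, respectively. Since $\rho\ll\eta\theta$, these constraints hold if the partner is flat. For gauge 1 it is enough that the partner does not reach $9\theta/2$.

As $\gamma$ does not fit, we conclude that whenever the gauge can be used and the remaining constraints hold,
$$h_c(\varphi)\ge h_0(\varphi)-Cw'. \tag{7}$$

**Step 4** (congruent problem only)**.** *After a reflection if necessary, the partners of $\gamma$ and $\gamma^*$ are flat.*

By (7) for gauge 1, each version $c$ reaches $3\theta/2$ or has a partner that reaches $9\theta/2$. So each side of the chord has a version that is not flat. If a side has only one such version, that version reaches both angles.

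We now show that no end has two such versions. Split $\gamma$ at a point $M$ with $x=d/2$, and let $\gamma_1$ be the first half. Every point of $\gamma$ within $O(\eta)$ of its start lies on $\gamma_1$. We work in the coordinates $(x,y)$. This rotates the vectors $\nu(\varphi)$ by $O(\eta)$ and changes the products below by only $O(\eta^2)$.

Suppose that $X\in\gamma$ shows that $\gamma$ reaches $\varphi$, and that $X'\in\gamma$ shows that $\bar\gamma$ reaches $\varphi'$. By symmetry, let $X$ come first. Let $Y$ attain $b_\gamma(50^\circ)$. Then $|Y|=O(\sigma)$ and $|X|\ge\eta\theta$. Since $|\gamma|-d=O(\sigma)$, the point $Y$ precedes $X$. Therefore
$$\begin{aligned}|\gamma_1|&\ge|Y|+(X-Y)\cdot e(-2\varphi-2\varphi')+(X'-X)\cdot e(2\varphi')+(M-X')\cdot e(0)\\&\ge \frac d2+b_\gamma(50^\circ)+2\sin(\varphi+2\varphi')\,X\cdot\nu(\varphi)+2\sin\varphi'\;\overline{X'}\cdot\nu(\varphi').\end{aligned}$$
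The second line uses (2), the inequality $2\sin^250^\circ>1.17$, and the bound $|Y|-x_Y\ge(1-\cos50^\circ)|Y|$.

The last two terms sum to at least $35\sigma$. If $\varphi=\varphi'=3\theta/2$, they sum to at least $53\sigma$. If only one version at this end is not flat, the same computation with $\varphi'=0$ and $X'=X$ gives $13\sigma$. The same estimates hold for the second half.

Suppose that one end has two versions that are not flat. If the other end also has such a version, then $|\gamma|\ge1+w+48\sigma$. If it has none, both versions at the first end reach $3\theta/2$, and $|\gamma|\ge1+w+53\sigma$. Both conclusions contradict (6).

So exactly two versions are not flat, and they belong to different ends and different sides. This proves the claim.

**Step 5.** *The excess length controls everything.*

Put $\Xi=w+G_\gamma+G_{\gamma^*}$, with $G_c$ as in Lemma 2. By Step 2 and the bounds on $G_c$,
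$$(d-1)\,v\cdot e(0)+G_\gamma+G_{\gamma^*}\ge\Xi/11,\qquad w'\le5\,\Xi .$$
Gauge 0, or gauges 1 and 2, give (7) at $\varphi_\pm$ for $c=\gamma,\gamma^*$. On $J$ we first use only $h_c\ge0$. Lemma 2 then gives
$$|\gamma|-|\Gamma|\ge\Xi/11-O(\theta\,\Xi)-O(\kappa).$$
By (6), $\Xi=O(\kappa)$, so gauge 3 can be used as well.

Thus, in both problems, $f_c=h_c-h_0+Cw'$ is nonnegative on the whole support of $\mu$ for $c=\gamma,\gamma^*$. A second application of Lemma 2 gives
$$|\gamma|-|\Gamma|\ \ge\ \frac{\Xi}{12}+\int_Jf_\gamma\,d\varphi+\int_Jf_{\gamma^*}\,d\varphi. \tag{8}$$
In particular $\Xi\le24n\Delta=o(\delta)$.

**Step 6.** *Extracting a vertex cover.*

Let $c$ be $\gamma$ or $\gamma^*$. Since $\Xi=o(\delta)$, this arc lies in the opposite $20^\circ$ cones with apexes $A-\delta v$ and $B+\delta v$. By Lemma 3(4), $g_{t_p}c\subset K'$ for every $p$. As in Step 3, it respects every floor. For floor 3 this uses the flatness of the partner of $c$.

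So $g_{t_p}c$ violates a tooth. That is, for some $q$ and some $i\in E_q$, the integer $j=i+n(k_p-k_q)$ satisfies
$$(X-Q)\cdot\nu(3\theta+j\beta)>R\sec a\quad\text{for some }X\in c. \tag{9}$$
Choose one such $j$ for each $p$, and let $N$ be the set of integers chosen.

An integer $j\in N$ determines $i$ and $k_p-k_q$. If this difference is zero, the vertex $i$ covers every edge $E_p$ for which $j$ was chosen. If it is not zero, $j$ determines $p$, so $j$ was chosen for only one edge. Hence the graph has a vertex cover with at most $|N|$ vertices, and $|N|\ge\tau$.

The intervals $|\varphi-3\theta-j\beta|\le a$ with $j\in N$ are disjoint and lie in $J$. On each of them $f_c(\varphi)\ge(X-Q)\cdot\nu(\varphi)-R$, with $X$ from (9). So the integral of $f_c$ over each is at least
$$2\sin a\cdot R\sec a-2aR=\Delta .$$
Now (8) gives $|\gamma|\ge|\Gamma|+2\Delta\tau$. This completes the proof of (4).

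### Passing to polygons

The set $K$ contains a fixed disk. It is defined by polynomially many points and half-planes and by at most two explicit curves. Sample the curves, and round all data to a sufficiently fine grid of inverse polynomial mesh. In polynomial time this gives a convex polygon $P$ with
$$(1-n^{-25})K\subset P\subset(1+n^{-25})K,$$
where the dilations are about the center of the disk. Its coordinates are fractions with polynomially bounded numerators and denominators.

Since $\Delta$ is of order $n^{-24}$, (4) gives
$$\ell(P)=|\Gamma|+2\Delta(\tau+o(1)).$$
So an approximation of $\ell(P)$ with relative error $n^{-25}$ determines $\tau$.

Given $k\le n$, divide $P$ by a rational number of polynomially bounded denominator within $n^{-25}$ of $|\Gamma|+2\Delta(k+\frac12)$. The resulting polygon is a cover if and only if $\tau>k$. Deciding whether $\tau\le k$ is NP-complete [10], and we can make $n$ large by adding isolated vertices. The theorem follows. ∎

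It remains to prove the length estimate.

*Proof of Lemma 2.* Split $\gamma$ at a point $M$ with $x=d/2$. Let $\gamma_1$ be the first half, and put $H(\varphi)=\max_{X\in\gamma_1}X\cdot\nu(\varphi)\ge0$. Write $M=|M|e(\chi)$, where $|\chi|=O(\sqrt\sigma)\le\theta$.

The convex hull of $\gamma_1$ has perimeter at most $|\gamma_1|+|M|$. By Cauchy's formula this perimeter equals $\int_0^{2\pi}H$. Moreover,
$$\int_{\pi-\chi}^{2\pi}H\ \ge\ \int_{\pi-\chi}^{2\pi}M\cdot\nu(\varphi)\,d\varphi=M\cdot e(0)+|M| .$$
Hence, with $G_\gamma=\int_{6\theta}^{\pi-\theta}H$,
$$|\gamma_1|\ \ge\ M\cdot e(0)+\int_0^{6\theta}H+G_\gamma .$$

The points that attain $h_\gamma$ on $[\varphi_-,\varphi_+]$ are within $O(\eta)$ of the start, so they lie on $\gamma_1$. On each of the two intervals that make up $[0,6\theta]\setminus J$, bound $H$ below by $X\cdot\nu(\varphi)$, where $X$ attains $H$ at the midpoint. Each interval has length $2\varphi_-$, so this gives $\int_0^{6\theta}H\ge\int h_\gamma\,d\mu$.

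Adding the corresponding inequality for the second half, we obtain
$$|\gamma|\ \ge\ d\,v\cdot e(0)+\sum_{c\in\{\gamma,\gamma^*\}}\Bigl(G_c+\int h_c\,d\mu\Bigr).$$
Each half of $\Gamma$ is a convex arc, and for $\Gamma$ every step above is an equality, with $G=0$. Thus $|\Gamma|=v\cdot e(0)+2\int h_0\,d\mu$. Subtraction gives the required inequality.

Finally, let $Y=(x,y)$ attain $b_\gamma(\alpha)$, where $\alpha$ is $20^\circ$ or $50^\circ$. Then $Y\in\gamma_1$ and $|Y|-x\ge(1-\cos\alpha)|Y|$. The integral of $\max(Y\cdot\nu,0)$ over the half-circle of directions opposite to $v$ equals $|Y|-x$. The range $[6\theta,\pi-\theta]$ omits an angle of at most $8\theta$ from this half-circle. So, by (2),
$$G_\gamma\ge(1-O(\theta))(|Y|-x)\ge(1-O(\theta))\,2\sin^2\alpha\;b_\gamma(\alpha).$$
Since $2\sin^250^\circ>1.17$ and $2\sin^220^\circ>0.23$, the bounds on $G_\gamma$ follow. The same argument applies to $\gamma^*$. ∎

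A routine enumeration shows that Theorem 4 cannot be strengthened to hardness of approximation within a fixed ratio.

**Proposition 5.** *In both problems, $\ell(P)$ can be approximated within a factor $1+\varepsilon$ in time $\varepsilon^{-O(\varepsilon^{-1/2})}$ times a polynomial in the size of the convex polygon $P$.*

*Proof.* Scale $P$ so that its width is between $1$ and $2$. It then contains a disk of radius $1/3$, and it contains no circle of diameter greater than $2$. So $2/3\le\ell(P)<7$.

Let $\lambda(\gamma)$ be the least $\lambda$ for which $\lambda P$ contains a copy of $\gamma$. Then $\ell(P)=\inf|\gamma|/\lambda(\gamma)$. Moving the convex hull of $\gamma$ by $\varepsilon$ in Hausdorff distance changes $\lambda(\gamma)$ by at most $3\varepsilon$.

An arc of length at most $7$ has $O(\varepsilon^{-1/2})$ points whose convex hull is within $\varepsilon$ of its own. Join them in order and round them to a grid of mesh about $\varepsilon^{3/2}$. This increases the length by at most $O(\varepsilon)$, and it leaves $\varepsilon^{-O(\varepsilon^{-1/2})}$ candidates up to translation.

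For each candidate, compute $\lambda$ within $O(\varepsilon)$ by solving a linear program for each of $O(1/\varepsilon)$ orientations. The least ratio $|\gamma|/\lambda(\gamma)$ among the candidates with $\lambda\ge1/2$ is $(1+O(\varepsilon))\ell(P)$. ∎

## References

1. R. Bellman, Minimization problem, *Bull. Amer. Math. Soc.* 62 (1956), 270.
2. A. S. Besicovitch, On arcs that cannot be covered by an open equilateral triangle of side 1, *Math. Gaz.* 49 (1965), 286–288.
3. J. Canel, Bellman's forest problem and computability, arXiv:2609.31352 (2026).
4. P. Coulton and Y. Movshovich, Besicovitch triangles cover unit arcs, *Geom. Dedicata* 123 (2006), 79–88.
5. Z. Deng, Proof and more variations of Bellman's lost-in-a-forest problem, arXiv:2606.13987 (2026).
6. P. Erdős and P. Turán, On a problem of Sidon in additive number theory, and on some related problems, *J. London Math. Soc.* 16 (1941), 212–215.
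7. S. R. Finch and J. E. Wetzel, Lost in a forest, *Amer. Math. Monthly* 111 (2004), 645–654.
8. J. Gerriets and G. Poole, Convex regions which cover arcs of constant length, *Amer. Math. Monthly* 81 (1974), 36–41.
9. P. Gibbs, Bellman's escape problem for convex polygons, viXra:1606.0050 (2016).
10. R. M. Karp, Reducibility among combinatorial problems, in *Complexity of Computer Computations*, Plenum, 1972, 85–103.
11. E. Keller, Improved bounds for universal convex covers of unit arcs, arXiv:2609.21968 (2026).
12. W. O. J. Moser, Problems, problems, problems, *Discrete Appl. Math.* 31 (1991), 201–225.
13. C. Panraksa, J. E. Wetzel and W. Wichiramala, Covering $n$-segment unit arcs is not sufficient, *Discrete Comput. Geom.* 37 (2007), 297–299.
14. C. Panraksa and W. Wichiramala, Wetzel's sector covers unit arcs, *Period. Math. Hungar.* 82 (2021), 213–222.
15. A. Temerev and A. Doria, The exact solution of Bellman's lost-in-a-forest problem for the golden gnomon, arXiv:2607.24483 (2026).
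16. W. Wichiramala and C. Panraksa, Wetzel's 30-60-90 triangle covers unit arcs, arXiv:2606.14625 (2026).
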